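# Lifting lattices of attractors by the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalies, Mischaikow and Vandervorst proved that every finite lattice of attractors, or of repellers, of a possibly noninvertible dynamical system on a compact metric space lifts to a lattice of attracting, or repelling, neighborhoods. We give a short proof from the definitions. Choose the neighborhoods arbitrarily, and move each point forward until one more long time step neither enters nor leaves any of them. The preimages of the chosen neighborhoods under this map form the lift.

## 1. The theorem

Let $X$ be a compact Hausdorff space. Let $\varphi_t:X\to X$, for $t\in\mathbb Z_{\ge0}$ or $t\in\mathbb R_{\ge0}$, be continuous maps with $\varphi_0=\mathrm{id}$ and $\varphi_{s+t}=\varphi_s\circ\varphi_t$. They need not be injective or surjective.

A set $S$ is *invariant* if $\varphi_t(S)=S$ for all $t$, and *forward invariant* if $\varphi_t(S)\subset S$ for all $t$. For $U\subset X$, let $\operatorname{Inv}U$ and $\operatorname{Inv}^+U$ be the largest invariant and forward invariant subsets of $U$, and put
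$$
\omega(U)=\bigcap_{t\ge0}\operatorname{cl}\bigcup_{s\ge t}\varphi_s(U),
\qquad
\alpha(U)=\bigcap_{t\ge0}\operatorname{cl}\bigcup_{s\ge t}\varphi_s^{-1}(U).
$$
If $\omega(U)\subset\operatorname{int}U$, then $U$ is an *attracting neighborhood* for the *attractor* $\operatorname{Inv}U$. If $\alpha(U)\subset\operatorname{int}U$, then $U$ is a *repelling neighborhood* for the *repeller* $\operatorname{Inv}^+U$. These four families are denoted by $\mathsf{ANbhd}$, $\mathsf{Att}$, $\mathsf{RNbhd}$ and $\mathsf{Rep}$.

All four are lattices, as we check in Section 2. The operations are $\cup$ and $\cap$, with bounds $\varnothing$ and $X$, except that in $\mathsf{Att}$ the meet is $\operatorname{Inv}(A\cap B)$ and the top is $\operatorname{Inv}X$. Sublattices contain both bounds, and homomorphisms preserve them.

**Theorem.**

(i) *For every finite sublattice $\mathsf A\subset\mathsf{Att}$ there is a lattice monomorphism $k:\mathsf A\to\mathsf{ANbhd}$ with $\operatorname{Inv}k(A)=A$ for all $A\in\mathsf A$.*

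(ii) *For every finite sublattice $\mathsf R\subset\mathsf{Rep}$ there is a lattice monomorphism $k:\mathsf R\to\mathsf{RNbhd}$ with $\operatorname{Inv}^+k(R)=R$ for all $R\in\mathsf R$.*

*In both cases the values of $k$ can be taken all compact, or all open.*

### Previous work

For compact metric spaces, (i) and (ii) are Theorem 1.2 of Kalies, Mischaikow and Vandervorst [3]. A version for invertible systems is due to Robbin and Salamon [6]. The closely related index filtrations were constructed by Franzosa [1] for flows, and by Franzosa and Mischaikow [2] for semiflows.

The simplest earlier proof of the full statement that I know is the original one [3, §§3–5]. It has three stages.

1. Birkhoff's representation theorem, Booleanization and an induction on "conditional lifts" give a lifting theorem for "spacious" lattice homomorphisms.
2. A metric argument shows that $\operatorname{Inv}^+$ is spacious, which gives (ii).
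3. Since $\operatorname{Inv}$ need not be spacious, (i) is deduced from (ii) through attractor–repeller duality, which must first be developed for noninvertible systems.

The sequel [4] proves finer results about lifts to grids, again by an induction for repellers followed by duality. These have recently been applied to hybrid systems [5]. We do not treat grids here.

### What is new

The contribution is the proof. One application of the pigeonhole principle replaces all three stages. The lift is obtained by taking preimages under a single map $r:X\to X$, so it preserves unions and intersections automatically. The argument uses no structure theory of lattices, no induction over the lattice, no metric and no attractor–repeller duality, and it relies on no result from the references.

Enlarging neighborhoods by pulling them back under a time-$T$ map is a familiar device; see, for example, Weber's Morse filtration [7]. Here the time depends on the point, and this makes all the lattice relations hold at once.

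Section 2 proves the standard facts about limit sets that we need. Section 3 proves (i) and (ii). Section 4 proves the last sentence of the theorem.

*Conventions.* The introduction of [3] takes attracting neighborhoods to be compact, while the body allows arbitrary sets. Our theorem covers both readings. Also, [3, §3] defines attractors using forward invariant sets $U$ with $\varphi_\tau(\operatorname{cl}U)\subset\operatorname{int}U$ for some $\tau>0$, and repellers using backward invariant sets $U$ with $\varphi_\tau^{-1}(\operatorname{cl}U)\subset\operatorname{int}U$. These satisfy $\omega(U)\subset\varphi_\tau(\operatorname{cl}U)$ and $\alpha(U)\subset\varphi_\tau^{-1}(\operatorname{cl}U)$ respectively. So every attractor or repeller in that sense is one in ours.

## 2. Limit sets

Directly from their definitions, $\omega$ and $\alpha$ are monotone, preserve finite unions, and satisfy
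$$
\omega(\varphi_t(U))=\omega(U),\qquad \alpha(\varphi_t^{-1}(U))=\alpha(U).
$$

**Lemma.**

(a) *If $\omega(U)\subset\operatorname{int}V$, then $\varphi_t(U)\subset V$ for all large $t$. If $\alpha(U)\subset\operatorname{int}V$, then $\varphi_t^{-1}(U)\subset V$ for all large $t$.*

(b) *$\operatorname{Inv}=\omega$ on $\mathsf{ANbhd}$, and $\operatorname{Inv}^+=\alpha$ on $\mathsf{RNbhd}$.*

(c) *$\mathsf{ANbhd}$ and $\mathsf{RNbhd}$ are lattices of sets, and $\omega:\mathsf{ANbhd}\to\mathsf{Att}$ and $\alpha:\mathsf{RNbhd}\to\mathsf{Rep}$ are surjective lattice homomorphisms.*

*Proof.* (a) The limit set is a decreasing intersection of compact sets, so one of these sets already lies in the open set $\operatorname{int}V$.

(b) On a compact Hausdorff space, continuous images commute with closures and with decreasing intersections of closed sets. Hence $\varphi_t(\omega(U))=\omega(\varphi_t(U))=\omega(U)$. Since $\varphi_t$ maps $\varphi_{s+t}^{-1}(U)$ into $\varphi_s^{-1}(U)$, continuity gives $\varphi_t(\alpha(U))\subset\alpha(U)$. Thus $\omega(U)\subset\operatorname{Inv}U$ on $\mathsf{ANbhd}$, and $\alpha(U)\subset\operatorname{Inv}^+U$ on $\mathsf{RNbhd}$. The reverse inclusions hold because $\operatorname{Inv}U\subset\varphi_s(U)$ and $\operatorname{Inv}^+U\subset\varphi_s^{-1}(U)$ for all $s$.

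(c) Clearly $\varnothing,X\in\mathsf{ANbhd}$. For $U,V\in\mathsf{ANbhd}$,
$$
\omega(U\cup V)=\omega(U)\cup\omega(V)\subset\operatorname{int}(U\cup V),
$$
$$
\omega(U\cap V)\subset\omega(U)\cap\omega(V)\subset\operatorname{int}(U\cap V).
$$
An invariant set lies in $U$ exactly when it lies in $\operatorname{Inv}U$, so $\operatorname{Inv}(U\cap V)=\operatorname{Inv}(\operatorname{Inv}U\cap\operatorname{Inv}V)$. With (b), this proves the claim for $\omega$. The same argument applies to $\alpha$ and $\operatorname{Inv}^+$. There the outer $\operatorname{Inv}^+$ can be dropped, because an intersection of forward invariant sets is forward invariant. ∎

## 3. Construction of the lift

### Proof of (i)

Choose any attracting neighborhood for each $A\in\mathsf A$. Together with $\varnothing$ and $X$, these generate a finite lattice of sets $\mathcal U$. Let $N=|\mathcal U|$. By Lemma (c), $\omega$ maps $\mathcal U$ homomorphically onto $\mathsf A$. By Lemma (a), applied to finitely many pairs, there is a time $T$ such that $f=\varphi_T$ satisfies
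$$
f(U)\subset V\quad\text{whenever } U,V\in\mathcal U \text{ and }\omega(U)=\omega(V).\tag{1}
$$

Call a point $y$ **settled** if $y$ and $f(y)$ belong to exactly the same members of $\mathcal U$. By (1) with $V=U$, an $f$-orbit never leaves a member of $\mathcal U$. So along an orbit, the list of members containing the current point changes at most $N$ times. For each $x\in X$ we may therefore choose a settled point
$$
r(x)\in\{x,f(x),\dots,f^N(x)\},
$$
for instance the first. Define
$$
\boxed{\,k(\omega(U))=r^{-1}(U)\,}\qquad(U\in\mathcal U).
$$

*The map $k$ is well defined.* Suppose $\omega(U)=\omega(V)$ and $r(x)\in U$. Then $f(r(x))\in V$ by (1), so $r(x)\in V$ because $r(x)$ is settled. By symmetry, $r^{-1}(U)=r^{-1}(V)$.

*It is a homomorphism.* Indeed, $\omega:\mathcal U\to\mathsf A$ is a surjective homomorphism, and $r^{-1}$ preserves $\cup$, $\cap$, $\varnothing$ and $X$.

*It is a lift.* Let $W=r^{-1}(U)$. Since $f$-orbits never leave $U$, we have $U\subset W$ and $f^N(W)\subset U$. Hence
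$$
\omega(U)\subset\omega(W)=\omega(f^N(W))\subset\omega(U)\subset\operatorname{int}U\subset\operatorname{int}W .
$$
So $W\in\mathsf{ANbhd}$ and $\operatorname{Inv}W=\omega(W)=\omega(U)$. Thus $\operatorname{Inv}k(A)=A$ for all $A\in\mathsf A$, which also shows that $k$ is injective. ∎

### Proof of (ii)

Form $\mathcal U$ in the same way from repelling neighborhoods, so that $\alpha$ maps $\mathcal U$ homomorphically onto $\mathsf R$. Lemma (a) now gives $f=\varphi_T$ with
$$
f^{-1}(U)\subset V\quad\text{whenever } U,V\in\mathcal U \text{ and }\alpha(U)=\alpha(V).\tag{2}
$$
This time an $f$-orbit never enters a member of $\mathcal U$ from outside. So we can choose $r$ as before and put $k(\alpha(U))=r^{-1}(U)$.

If $\alpha(U)=\alpha(V)$ and $r(x)\in U$, then $f(r(x))\in U$ because $r(x)$ is settled, and so $r(x)\in V$ by (2). As before, $k$ is therefore a well-defined homomorphism.

The set $W=r^{-1}(U)$ satisfies $f^{-N}(U)\subset W\subset U$. Hence
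$$
\alpha(U)=\alpha(f^{-N}(U))\subset\alpha(W)\subset\alpha(U)\subset f^{-N}(\operatorname{int}U)\subset\operatorname{int}W,
$$
where the next-to-last inclusion holds because $\alpha(U)$ is forward invariant and lies in $\operatorname{int}U$. So $W\in\mathsf{RNbhd}$ and $\operatorname{Inv}^+W=\alpha(U)$. Thus $\operatorname{Inv}^+k(R)=R$ for all $R\in\mathsf R$, and $k$ is injective. ∎

## 4. Compact or open neighborhoods

If $U$ is an attracting neighborhood for $A$, then so is every neighborhood $V\subset U$ of $A$, since $\omega(V)\subset A\subset\operatorname{int}V$ and $\operatorname{Inv}V=A$. The same holds for repellers. Attractors and repellers are closed and $X$ is normal, so we may take the members of $\mathcal U$ to be all closed, or all open. It remains to choose $r$ so that the sets $r^{-1}(U)$ inherit this property.

In case (i), let $c(y)$ be the number of members of $\mathcal U$ containing $y$. Let $n(x)$ be the least $n\ge0$ with $c(f^{n+1}(x))\le n$. Clearly $n(x)\le N$. For $n=n(x)$,
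$$
n\le c(f^n(x))\le c(f^{n+1}(x))\le n,
$$
where the first inequality holds by minimality, or trivially if $n=0$. So $f^{n(x)}(x)$ is settled, and we take it as $r(x)$.

For $1\le m\le N$, the set $C_m=\{y:c(y)\ge m\}$ is a union of intersections of members of $\mathcal U$, so it belongs to $\mathcal U$. By definition, $n(x)\ge n$ exactly when $f^m(x)\in C_m$ for $m=1,\dots,n$. Since $f$-orbits never leave $U\in\mathcal U$, we have $r(x)\in U$ exactly when $f^n(x)\in U$ for some $n\le n(x)$. Therefore
$$
r^{-1}(U)=\bigcup_{n=0}^{N}\Big(f^{-n}(U)\cap\bigcap_{m=1}^{n}f^{-m}(C_m)\Big).
$$
As $f$ is continuous, this set is closed (hence compact) if the members of $\mathcal U$ are closed, and open if they are open.

In case (ii), apply the same rule to the complements of the members of $\mathcal U$. Orbits of $f$ never leave these complements, and they define the same settled points. Since $r^{-1}(U)=X\setminus r^{-1}(X\setminus U)$, the same conclusion follows. This completes the proof of the theorem. ∎

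## References

1. R. Franzosa, *Index filtrations and the homology index braid for partially ordered Morse decompositions*, Trans. Amer. Math. Soc. 298 (1986), 193–213.
2. R. Franzosa and K. Mischaikow, *The connection matrix theory for semiflows on (not necessarily locally compact) metric spaces*, J. Differential Equations 71 (1988), 270–287.
3. W. D. Kalies, K. Mischaikow and R. C. A. M. Vandervorst, *Lattice structures for attractors I*, J. Comput. Dyn. 1 (2014), 307–338; arXiv:1307.1737.
4. W. D. Kalies, K. Mischaikow and R. C. A. M. Vandervorst, *Lattice structures for attractors II*, Found. Comput. Math. 16 (2016), 1151–1191; arXiv:1409.5405.
5. W. Kalies, B. Rivas and T. Wehbe, *Computation of attractor lattices for a class of hybrid systems*, arXiv:2610.15123 (2026).
6. J. W. Robbin and D. A. Salamon, *Lyapunov maps, simplicial complexes and the Stone functor*, Ergodic Theory Dynam. Systems 12 (1992), 153–183.
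7. J. Weber, *Stable foliations and semi-flow Morse homology*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017), 853–909.
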